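\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Toda brackets of arbitrary length and congruences of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

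\begin{abstract}
The $f$-invariant of a matric Toda bracket of any length is expressed through congruences between modular forms. At odd primes no hypothesis on the bracket is needed. At the prime 2 the formula holds under a condition on the dimensions and fails without it. The odd primary result comes from a comparison of Toda brackets with Massey products which is valid at every prime $p$ modulo Adams-Novikov filtration $2p-2$.
\end{abstract}
\maketitle

\section{Introduction}
In this work the $f$-invariant of Toda brackets of any length is expressed in terms of modular forms. The invariant
$$ f:\pi^S_{2w-2}\lra M_\Q/(D+\Q+(M_w)_\Q)$$
was introduced by Laures \cite{La99}. Here $M$ is the ring of modular forms and $D$ is Katz's ring of divided congruences. It detects the 2-line of the Adams-Novikov spectral sequence, just as the $e$-invariant detects the 1-line. Adams \cite[\S 11]{Ad} computed $e$ on triple brackets. Laures \cite[\S 6]{La11} computed $f$ on triple brackets whose entries have filtrations adding up to three, and on strictly defined fourfold brackets of the shape $\langle p,\alpha,p,\beta\rangle$. We obtain the formulas
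\begin{eqnarray*}
e(\omega)&=&(\partial_0g_{01}-g_{01}\partial_1)^{0n}\\
f(\omega)&=&(g_{01}g_{12}+\partial_0h_{012}+h_{012}\partial_2)^{0n}
\end{eqnarray*}
for an element $\omega$ of a matric Toda bracket $\langle\alpha_1,\ldots,\alpha_n\rangle$. The letters stand for triangular block matrices of rational numbers and modular forms, and $(\ )^{0n}$ is the upper right corner. The blocks next to the diagonal are given by the invariants of the $\alpha_k$, and the other blocks solve an explicit system of congruences.

The first formula holds for every bracket at every prime. The second holds for every bracket at every odd prime (Theorem \ref{fthm}). The bracket need not be strictly defined, crossing differentials are allowed, and the filtrations of the entries are arbitrary. At the prime 2 the second formula holds under a condition on the dimensions which is met by all brackets of \cite[\S 6]{La11} and by all ordinary brackets of positive dimensional classes. It is false for $\langle 2,\eta,2\rangle$, and no other differential graded algebra can repair this (Proposition \ref{two}). We do not determine the correction terms for long 2-primary brackets outside this condition.

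For classes of odd dimension the formula only depends on one rational matrix. At an odd prime we evaluate it completely for $n\leq p$. The $f$-invariant vanishes unless $n=p$ and all entries have dimension $2p-3$, and then
$$ f\langle\alpha_1,\ldots,\alpha_p\rangle=p^{p-1}e(\alpha_1)\cdots e(\alpha_p)\left(\frac{v_1-1}{p}\right)^p .$$

The usual passage from Massey products to Toda brackets is the convergence theorem of Moss \cite{Mo}; see \cite{Ko} for long brackets and \cite{BK}, \cite{CDN} for recent versions. It excludes crossing differentials and only describes the bracket in its expected filtration. A different approach goes back to Bousfield \cite{Bo} and Franke \cite{Fr}. Pstr\k{a}gowski \cite{Ps} and Patchkoria-Pstr\k{a}gowski \cite{PP} proved that the $E(h)$-local homotopy category is algebraic, as a triangulated category, if $2p-2\geq h^2+h+2$. For $p\geq5$ this already implies that $E(2)$-local Toda brackets can be computed in an algebraic category. It does not apply at $p=3$. Our Theorem \ref{main} compares all Toda brackets of the $p$-local sphere with Massey products modulo filtration $2p-2$, at every prime. As in \cite{Ps} and \cite{PP}, sparseness makes a piece of a Postnikov tower algebraic and the vanishing of higher extension groups does the rest. There are two new steps. The cobar complex is replaced by a finite complex, so that the cohomological dimension grows linearly with the height. Moreover, a parity argument controls cell attachments in the borderline case, which is the one needed for $f$ at $p=3$ and for $e$ at $p=2$.

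The paper begins with the finite complex and the invariants which it carries. Section \ref{brackets} states the comparison theorem and proves a variant for the second filtration which includes the prime 2. The comparison theorem itself is proved in Section \ref{reduction}. Then the complex is described in terms of modular forms and the formulas are derived. The last section contains examples.

\section{Higher homotopy invariants}
Fix a prime $p$ and set $q=2p-2$. All spectra are $p$-local, ring spectra are $\mathbb E_1$-rings, modules are right modules and limits of spectra are homotopy limits. The spectrum $BP$ is an $\mathbb E_4$-ring \cite{BM}. We write $\Gamma=BP_*BP$, $\Ext^{s,t}=\Ext^{s,t}_\Gamma(BP_*,BP_*)$ and $I_h=(v_0,\ldots,v_{h-1})$ with $v_0=p$.

A filtered spectrum $F$ is a sequence of maps $\tau:F^{t+1}\to F^t$, $t\in\Z$. Its shifts are $F\langle k\rangle^t=F^{t-k}$. The Whitehead tower of $X$ is denoted by $\nu X=(\tau_{\geq t}X)_t$. The filtered ring
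$$\tilde S=\Tot\,\nu(BP^{\wedge\bullet+1})$$
satisfies $\tilde S^t=S^0$ for $t\leq 0$ and $\pi_m\gr^t\tilde S=\Ext^{t-m,t}$. A class $\alpha\in\pi_m^S$ has Adams-Novikov filtration at least $s$ if and only if it lifts to $\pi_m\tilde S^{m+s}$ (see \cite{Le}, \cite{GIKR}). The groups $\Ext^{s,t}$ vanish unless $q$ divides $t$. So for $s\leq q$ no differential ends on the $s$-line, and the image
$$e_s(\alpha)\in\Ext^{s,m+s}$$
of a lift only depends on $\alpha$. We set $e_s=0$ for $s<0$.

An evenly graded commutative $BP_*$-algebra $R$ is Landweber exact if $v_h$ acts injectively on $R/I_h$ for all $h$. Its height is the largest $h$ with $R/I_h\neq0$. Fix Landweber exact algebras
$$R_0,R_1,\ldots,R_r,\qquad \mbox{height}(R_j)\leq j.$$
Let $P$ be the poset of non-empty subsets of $\{0,\ldots,r\}$. For $J=\{j_0<\cdots<j_s\}$ set
$$\Lambda_J=BP^{\wedge J},\qquad A_J=R_{j_0}\otimes\Gamma\otimes R_{j_1}\otimes\cdots\otimes\Gamma\otimes R_{j_s},$$
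with tensor products over $BP_*$. Thus $A_J$ is the coefficient ring of the smash product of the corresponding homology theories, and $\pi_*\Lambda\to A$ is a map of $P$-diagrams of rings. We use the following results of Landweber \cite{Lan} (see also \cite{HS}). Finitely presented comodules form an abelian category, and each of them has a finite filtration whose quotients are suspensions of the $BP_*/I_h$. Moreover, $\Gamma\otimes R_j$ is flat over $BP_*$. Hence $A_J$ is Landweber exact through each $j\in J$. Since the ideals $I_h$ are invariant we have
\begin{equation}\label{landweber}
A_J/I_h=0\ \mbox{ for } h>\min J,\qquad \Tor^{BP_*}_{>0}(N,A_J)=0
\end{equation}
for all finitely presented comodules $N$.

Define a differential graded algebra $C$ by $C^s=\bigoplus_{|J|=s+1}A_J$ and
$$(da)_{j_0\ldots j_s}=\sum_i(-1)^ia_{j_0\ldots\widehat{j_i}\ldots j_s},\qquad (ab)_{j_0\ldots j_{s+s'}}=a_{j_0\ldots j_s}b_{j_s\ldots j_{s+s'}}.$$
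An element of $C^s$ of internal degree $t$ has dimension $t-s$. We regard each $A_J$ as a differential graded algebra with zero differential, and so as a ring spectrum. Then there is an equivalence of ring spectra
\begin{equation}\label{cech}
C\simeq\lim_{J\in P}A_J.
\end{equation}
Indeed, let $C_J$ be the algebra built in the same way from $J'\mapsto A_{J\cup J'}$. This diagram is constant in the direction of each element of $J$. Therefore the multiplicative maps $A_J\to C_J$ and, by symmetry, $C\to\lim_JC_J$ are equivalences.

The maps $\pi_*\Lambda_J\to A_J$ define a map of algebras from the cobar complex to $C$. We keep the notation $e_s(\alpha)$ for the image in $H^s(C)$. For $\alpha\in\pi^S_m$ let $s$ be the number with $0\leq s<q$ and $q\mid m+s$. Then $\alpha$ has filtration at least $s$ and we put
$$\eps(\alpha)=e_s(\alpha)\in H^{s,m+s}(C).$$

\begin{prop}\label{ext}
If each $R_j$ has height exactly $j$ then $\Ext^{s}\to H^s(C)$ is bijective for $s<r$ and injective for $s=r$.
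\end{prop}
\begin{proof}
Consider the complex of flat comodules
$$\cK=\bigotimes_{j=0}^r\,[\,BP_*\lra\Gamma\otimes R_j\,]$$
in degrees $0,\ldots,r+1$. In degree $s+1>0$ it is the extended comodule $\Gamma\otimes C^s$, and it receives a map from the augmented cobar resolution which induces the map in question. So it suffices to prove $H^i\cK=0$ for $i\leq r$.

We show by descending induction on $h$ that $H^i(\cK/I_h)=0$ for $i\leq r-h$. This is clear for $h>r$. The statement for $h+1$ implies that $v_h$ acts injectively on $H^i(\cK/I_h)$ for $i\leq r-h$, so we may invert $v_h$. Over $v_h^{-1}BP_*/I_h$ the algebra $\Gamma\otimes R_j$ becomes zero for $j<h$. For $j\geq h$ it becomes faithfully flat, since formal groups of height $h$ over an algebraically closed field are isomorphic. Hence $r+1-h$ of the factors are quasi-isomorphic to flat modules in degree 1, and the others are the unit.
\end{proof}

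In particular, for the Johnson-Wilson theories $R_j=E(j)_*$ and $r=2p-3$ the kernel of $\eps$ consists exactly of the classes of filtration at least $2p-2$.

\section{Toda brackets and Massey products}\label{brackets}
Let $n\geq2$ and let $V=V_0\oplus\cdots\oplus V_n$ be a sum of finitely generated free graded $\Z_{(p)}$-modules with homogeneous bases. We call the basis elements cells and write $W_k$ for the wedge of spheres with homology $V_k$. Let $\alpha_k:W_k\to W_{k-1}$ be maps of degree $-1$. They are matrices, and the entry for cells $y,x$ lies in $\pi^S_{|x|-|y|-1}$. The ordinary brackets are those for which all $V_k$ have rank one. We use the definition of Cohen \cite{Co} and Shipley \cite[Appendix A]{Sh}, with the suspensions absorbed into $V$.

\begin{definition}\label{toda}
The Toda bracket $\langle\alpha_1,\ldots,\alpha_n\rangle$ consists of all composites
$$\omega:W_n\stackrel{\phi_n}{\lra}X_{n-1}\stackrel{\chi}{\lra}W_0$$
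of the following kind. We have $X_1=W_1$ and $\pr_1=1$. For $1<k<n$ the spectrum $X_k$ is the cofibre of a map $\phi_k:W_k\to X_{k-1}$, with projection $\pr_k:X_k\to W_k$. All $\phi_k$ and $\chi$ have degree $-1$, and
$$\pr_{k-1}\phi_k=\alpha_k\quad(2\leq k\leq n),\qquad \chi|_{W_1}=\alpha_1.$$
\end{definition}

Other conventions differ from this one by signs. We give $\End(V)\otimes C$ the Koszul signs and write $\theta^{ij}\in\Hom(V_j,V_i)\otimes C$ for the blocks of an element $\theta$. The block $(0,n)$ is called the corner.

\begin{definition}
Let $a_k\in\Hom(V_k,V_{k-1})\otimes H^*(C)$ have dimension $-1$. A defining system is a strictly upper triangular $\theta\in\End(V)\otimes C$ of dimension $-1$ with zero corner such that $\theta^{k-1,k}$ represents $a_k$ and $d\theta+\theta^2$ vanishes outside the corner. Its value is the class of $(\theta^2)^{0n}$. The Massey product $\langle a_1,\ldots,a_n\rangle$ is the set of all values.
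\end{definition}

Here only the dimension is prescribed: an entry of $\theta$ may have components in several $C^s$.

\begin{lemma}\label{twisted}
Form the bracket of Definition \ref{toda} in the derived category of $C$, with $V_k\otimes C$ in place of $W_k$. Then each of its elements is the value of a defining system.
\end{lemma}
\begin{proof}
Inductively, $X_{k-1}$ is the cofibrant module $(V_1\oplus\cdots\oplus V_{k-1})\otimes C$ with differential $d+\theta$. A chain map representing $\phi_k$ is a new column of $\theta$ which satisfies $d\theta+\theta^2=0$, and its mapping cone is again of this form. Likewise, $\chi$ is represented by the row with index 0. The composite $\chi\phi_n$ is $\sum_k\theta^{0k}\theta^{kn}$.
\end{proof}

\begin{thm}\label{main}
Let $p$ be any prime and $r\leq 2p-3$. Then every matric Toda bracket satisfies
$$\eps\langle\alpha_1,\ldots,\alpha_n\rangle\subset\langle\eps\alpha_1,\ldots,\eps\alpha_n\rangle .$$
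In particular, the Massey product is non-empty if the Toda bracket is.
\end{thm}

The proof is given in the next section. We do not claim equality, since a defining system need not come from the sphere. We do not know whether the bound is optimal for odd $p$.

At the prime 2 the theorem stops short of the second filtration. There we impose a condition on the dimensions. Put
$$\sigma(0)=0,\qquad \sigma(m)=1\ \mbox{ for odd }m>0,\qquad\sigma(m)=2\ \mbox{ otherwise}.$$
Then $\Ext^{s,m+s}=0$ for $s<\sigma(m)$.

\begin{definition}
A marking is an integer valued function $\ell$ on the cells which vanishes on $V_0$ and $V_n$ and satisfies
$$s(y,x):=\ell(x)-\ell(y)+1\leq\sigma(|x|-|y|-1)$$
for all cells $y\in V_i$, $x\in V_j$ with $i<j$ and $(i,j)\neq(0,n)$. We write $e_s\alpha_k$ for the matrix obtained by applying $e_{s(y,x)}$ to the entry $(y,x)$ of $\alpha_k$.
\end{definition}

If all cells have even dimension, or if the bracket is an ordinary one of positive dimensional classes, then $\ell=0$ is a marking. An ordinary bracket of classes of non-negative dimension also has a marking if the numbers $\sigma(|\alpha_k|)-1$ have sum zero and no sum of consecutive ones exceeds 1. This covers all brackets in \cite[\S6]{La11}.

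The next result is a convergence theorem of the type of Moss. Its proof follows the idea of lifting a bracket to a filtered category, which is used by Burklund (see \cite[\S5.3]{Ai}) and in \cite{CDN}.

\begin{thm}\label{marked}
Let $p$ and $r$ be arbitrary and let $\ell$ be a marking. Then each $\omega\in\langle\alpha_1,\ldots,\alpha_n\rangle$ has filtration at least 2, and $e_2(\omega)$ is the value of a defining system for $e_s\alpha_1,\ldots,e_s\alpha_n$ whose entry $(y,x)$ lies in $C^{s(y,x)}$.
\end{thm}
\begin{proof}
Lift the cell $x$ to the $\tilde S$-module $\tilde x=\Sigma^{|x|}\tilde S\langle|x|+\ell(x)\rangle$. With $m=|x|-|y|-1$ and $s=s(y,x)$, the maps $\tilde x\to\tilde y$ of degree $-1$ form the group $\pi_m\tilde S^{m+s}$. The cofibre of $\tilde S^{m+s}\to S^0$ is built from the $\gr^t\tilde S$ with $0\leq t<m+s$. Its $m$-th homotopy group vanishes if $s\leq\sigma(m)$.

Let $\tilde X,\tilde X'$ be modules built from lifted cells, with colimits $X,X'$. The cofibre of $\mathrm{map}(\tilde X,\tilde X')\to\mathrm{map}(X,X')$ is exact in both variables. So its $\pi_{-1}$ vanishes if the inequality of the marking holds for all cells $x$ of $\tilde X$ and $y$ of $\tilde X'$. Hence we can lift $\phi_2,\ldots,\phi_n$ one after the other, and then $\chi$. The entries of the lifted composite lie in groups $\pi_m\tilde S^{m+2}$.

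Graded ring spectra whose $t$-th term has homotopy only in degree $t$ form an ordinary category. So $\pi_*\Lambda\to A$ induces a map $\gr\nu\Lambda\to\gr\nu A$, and by \eqref{cech} we obtain a ring map $\gr\tilde S\to C$ which respects the internal degree. Apply $\gr$, extend scalars to $C$ and use Lemma \ref{twisted} for modules with an internal grading.
\end{proof}

In both theorems the defining system can be chosen with all internal degrees divisible by $q$, because $\pi_*\Lambda\to A$ lands in these degrees and the proofs work for the corresponding subalgebra of $C$.

\section{The reduction to algebra}\label{reduction}
In this section we assume $r<q$ and prove Theorem \ref{main}. We replace each $A_J$ by its subring of elements whose degree is divisible by $q$. This is a direct summand over $\pi_*\Lambda_J$. So it is still Landweber exact and satisfies \eqref{landweber}.

A graded $A$-module is a $P$-diagram of graded modules over the diagram $A$. For a finitely presented comodule $N$ put $H(N)_J=N\otimes_{BP_*}A_J$. The coaction identifies the tensor products formed through the various $j\in J$, and $H$ is an exact functor to graded $A$-modules. For a finite spectrum $X$ we write $H(X)=H(BP_*X)$.

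\begin{lemma}\label{dim}
The graded $A$-module $H(N)$ has projective dimension at most $r$.
\end{lemma}
\begin{proof}
By Landweber's filtration it suffices to treat $A/I_h$. Let $F_J$ be the module with value $A_{J'}$ at $J'\supset J$ and zero elsewhere. It corepresents evaluation at $J$, so it is projective. The complex
$$\cdots\lra\bigoplus_{|J|=2}F_J/I_h\lra\bigoplus_{|J|=1}F_J/I_h\lra A/I_h\lra0$$
is exact, since its value at $J'$ is the augmented chain complex of a simplex with coefficients in $A_{J'}/I_h$. By \eqref{landweber} only subsets $J\subset\{h,\ldots,r\}$ contribute. Hence this resolution has length at most $r-h$. Each $F_J/I_h$ has a Koszul resolution of length $h$ by sums of suspensions of $F_J$.
\end{proof}

Let $\cD$ be the stable $\infty$-category of modules over the diagram of ring spectra $A$, and let $\cF$ be that of modules over the diagram of filtered rings $\nu A$. By \eqref{cech} the endomorphism ring of $A$ in $\cD$ is $C$. So the thick subcategory generated by $A$ is the category of perfect $C$-modules. The functor $\nu:\cD\to\cF$ is fully faithful: a map $\nu Y\to\nu Y'$ is the same as a map from $\nu Y$ to the constant filtration on $Y'$, hence the same as a map $Y\to Y'$. For $Z\in\cF$ put
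$$\pi_{m,j}Z=\pi_mZ^{m-j}.$$
Then $\pi_{**}Z$ is a module over $A[\tau]$, where $\tau$ raises $j$ by one, and $\pi_{**}\nu Y=(\pi_*Y)[\tau]$. We have $\nu\Sigma Y=\Sigma\nu Y\langle1\rangle$, and the canonical map $\Sigma\nu Y\to\nu\Sigma Y$ is $\tau$.

\begin{lemma}\label{rho}
There are maps of diagrams of filtered rings $\nu\Lambda\to B\leftarrow\nu A$ with $\pi_{**}B=A[\tau]/\tau^q$ which induce the obvious maps in homotopy. For a finite spectrum $X$ the object
$$\rho X=\nu(X\wedge\Lambda)\otimes_{\nu\Lambda}B\ \in\cF$$
satisfies $\pi_{**}\rho X=H(X)[\tau]/\tau^q$.
\end{lemma}
\begin{proof}
Let $\lambda(t)$ be the least multiple of $q$ with $\lambda(t)\geq t$. The filtered spectra $F$ for which each $F^t$ is $\lambda(t)$-connective form the connective part of a t-structure. It is compatible with the smash product, since $\lambda(0)=0$ and $\lambda(t+t')\leq\lambda(t)+\lambda(t')$. If a ring spectrum $R$ has its homotopy in degrees divisible by $q$ then $\nu R$ is connective. Its 0-truncation is a ring in the heart with terms $\tau_{[t,t+q)}R$. The heart is an ordinary category, so this ring is a functor of the graded ring $\pi_*R$. Let $B$ be the 0-truncation of $\nu A$. The map $\pi_*\Lambda\to A$ then gives $\nu\Lambda\to B$. The last claim follows from the K\"unneth spectral sequence and \eqref{landweber}.
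\end{proof}

\begin{lemma}\label{vanish}
Let $N$ be a graded $A$-module of projective dimension at most $r$.
\begin{enumerate}
\item If $\pi_*Y=N$ and $\pi_{*,j}Z=0$ for $0\leq j\leq r$ then $[\nu Y,Z]=0$.
\item Let $Q\in\cF$ satisfy $\pi_{*,0}Q=N$ and $\pi_{*,j}Q=0$ for $j\neq0$, and let $X$ be finite. Then $[\Sigma^{-1}Q,\rho X]=0$. If $N$ and $H(X)$ are concentrated in degrees of one and the same parity then also $[Q,\rho X]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The shifts of the modules $F_J[\tau]$ are realized by objects of $\cF$ which corepresent the functors $\pi_{m,j}(-)_J$. So there is a universal coefficient spectral sequence. If $\pi_{**}F$ has finite projective dimension, it shows that $[F,Z]$ has a finite filtration by subquotients of the groups
$$\Ext^s_{A[\tau]}(\pi_{**}F,\pi_{*+s,*+s}Z),\qquad s\geq0.$$
For $F=\nu Y$ these are $\Ext_A^s(N,\pi_{*+s,s}Z)$, which proves (1).

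For (2) resolve $N$ by $\tau:N[\tau]\to N[\tau]$. The map $\tau:\pi_{*,k}\rho X\to\pi_{*,k+1}\rho X$ is bijective except for $k=-1$, where its source is zero, and $k=q-1$, where its target is zero. Hence
$$\Ext^s_{A[\tau]}(N,\pi_{*+k,*+k}\rho X)=\begin{cases}\Ext_A^{s-1}(N,H(X)_{*-1})&k=-1\\ \Ext^s_A(N,H(X)_{*+q-1})&k=q-1\\0&\mbox{otherwise.}\end{cases}$$
For $[\Sigma^{-1}Q,\rho X]$ we have $k=s-1$ and find $\Ext_A^{-1}$ and $\Ext_A^q$. Both vanish. For $[Q,\rho X]$ we have $k=s$ and only find $\Ext^{q-1}_A(N,H(X)_{*+q-1})$. Since $A$ is even and $q-1$ is odd this group vanishes under the parity assumption.
\end{proof}

\begin{definition}
A model of a finite spectrum $X$ is an object $Y\in\cD$ with a map $u:\nu Y\to\rho X$ which is an isomorphism on $\pi_{*,0}$.
\end{definition}

The map $\nu A\to B$ is a model of $S^0$. Since $\rho\Sigma X=\Sigma\rho X\langle1\rangle$, models can be suspended and desuspended. They can also be added. So a wedge of spheres $W$ has a standard model $(Y_W,u_W)$ in which $Y_W$ is free.

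\begin{lemma}\label{maps}
Let $(Y_i,u_i)$ be models of $X_i$ for $i=1,2$. For each $\phi:X_1\to X_2$ there is a unique homotopy class $\phi^\flat:Y_1\to Y_2$ with $u_2\circ\nu\phi^\flat\simeq\rho\phi\circ u_1$. The assignment $\phi\mapsto\phi^\flat$ respects composition, sums and suspension. For $\alpha\in\pi_m^S$ and the standard models we have $\alpha^\flat=\eps(\alpha)$.
\end{lemma}
\begin{proof}
By $\tau$-linearity $u_2$ is bijective on $\pi_{*,j}$ for $j<q$, and its target vanishes for $j\geq q$. So its fibre has $\pi_{*,j}=0$ for $j<q$. By Lemmas \ref{dim} and \ref{vanish}(1) there are no essential maps from $\nu Y_1$ to this fibre or to its suspension. Hence $[Y_1,Y_2]=[\nu Y_1,\nu Y_2]\to[\nu Y_1,\rho X_2]$ is bijective. This gives all claims but the last.

For spheres, write $\lambda(m)=m+s$. The bijection is then the identification of $\pi_mC$ with $\pi_m\lim_JB_J^m=H^{s,m+s}(C)$. The class $\rho\alpha$ is the image of $\alpha\in\pi_m\tilde S^m=\pi_m\tilde S^{m+s}$ under $\tilde S^m\to\lim_JB^m_J$. This map factors through $\gr^{m+s}\tilde S$, where $\alpha$ becomes $e_s(\alpha)$.
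\end{proof}

The functor $\nu$ is not exact, so it is not clear that models can be glued. The next result says that cells can be attached.

\begin{prop}\label{cone}
Let $W\stackrel{\phi}{\to}X\stackrel{i}{\to}X'\stackrel{\pr}{\to}\Sigma W$ be a cofibre sequence in which $W$ is a finite wedge of spheres, and let $(Y,u)$ be a model of $X$. Let $Y'$ be the cofibre of $\psi=\phi^\flat:Y_W\to Y$. Then $Y'$ is a model of $X'$ in such a way that $i^\flat$ and $\pr^\flat$ are the canonical maps $Y\to Y'\to\Sigma Y_W$.
\end{prop}
\begin{proof}
Let $G$ be the cofibre of $\nu\psi$ and let $Q$ be the cofibre of the canonical map $G\to\nu Y'$. The long exact sequences show that $\pi_{*,j}G\to\pi_{*,j}\nu Y'$ is bijective for $j\neq 0$. For $j=0$ it is the inclusion of the cokernel of $\psi_*$ into $\pi_*Y'$. So $\pi_{**}Q$ is concentrated in $j=0$, and
$$\pi_{*,0}Q\cong\Sigma\ker\psi_*\cong\Sigma H(\ker BP_*\phi)\subset H(\Sigma W).$$
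By Lemma \ref{dim} this module has projective dimension at most $r$.

Choose a homotopy $u\circ\nu\psi\simeq\rho\phi\circ u_W$. It induces a map from $G$ to the cofibre of $\rho\phi$, and that cofibre maps canonically to $\rho X'$. We obtain a commutative square
$$\xymatrix{G\ar[r]\ar[d]&\rho X'\ar[d]^{\rho(\pr)}\\ \nu Y'\ar[r]\ar@{-->}[ru]^{u'}&\rho\Sigma W}$$
whose bottom map is $\nu Y'\to\nu\Sigma Y_W$ followed by $u_{\Sigma W}$. Indeed, both composites are $G\to\Sigma\nu Y_W\to\Sigma\rho W$ followed by $\tau$. A diagonal $u'$ exists if the induced map of vertical fibres
$$o:\Sigma^{-1}Q\lra \mbox{fibre}(\rho(\pr))$$
is null. Its homotopy class lies in the middle term of the exact sequence
$$[Q,\rho\Sigma W]\lra[\Sigma^{-1}Q,\mbox{fibre}(\rho(\pr))]\lra[\Sigma^{-1}Q,\rho X'].$$
If all spheres of $W$ have the same parity then both outer terms vanish by Lemma \ref{vanish}(2).

In general write $W$ as the wedge of its even and its odd part. The map $\psi$ and the chosen homotopy restrict to both parts and give two squares as above, which map to the square for $W$. The kernel of $\psi_*$ is the sum of its even and its odd part, so $Q=Q_{ev}\oplus Q_{odd}$. The restriction of $o$ to either summand factors through the obstruction for that part. Hence $o$ is null.

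The two triangles of the diagram show that $u'$ is compatible with $i$ and with $\pr$. On $\pi_{*,0}$ we therefore get a map from the long exact homotopy sequence of $\psi$ to the long exact $H$-sequence of $\phi$. By the five lemma $u'$ is a model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega=\chi\phi_n$ be as in Definition \ref{toda}. Give each $W_k$ its standard model. Proposition \ref{cone} provides models $Y_k$ of the $X_k$ such that $Y_k$ is the cofibre of $\phi_k^\flat$, with inclusion and projection induced by those of $X_k$. By Lemma \ref{maps} we have
$$\pr_{k-1}^\flat\phi_k^\flat=\eps\alpha_k,\qquad\chi^\flat|_{Y_1}=\eps\alpha_1,\qquad\chi^\flat\phi_n^\flat=\eps\omega.$$
So $\eps\omega$ lies in the bracket of the $\eps\alpha_k$ in the category of perfect $C$-modules. Now apply Lemma \ref{twisted}.
\end{proof}

\section{Invariants in modular forms}
Fix a level prime to $p$, which is at least 2 if $p\leq3$. Let $T$ be the $p$-local spectrum of topological modular forms for the group $\Gamma_1$ of this level. Then $T_{2w}=M_w$ is the group of modular forms of weight $w$ which are meromorphic at the cusps. Let $D\subset M_\Q=\bigoplus_w(M_w)_\Q$ be the ring of sums with $p$-integral Fourier expansion. We use the following facts from \cite{La99} and \cite[\S5]{La11}. The ring $T_*$ is Landweber exact of height 2, the $K$-homology of $T$ is even with $K_0T=D$, and $M_w=D\cap(M_w)_\Q$. As in these references, roots of unity may be adjoined to all coefficients.

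From now on $C$ is the algebra for $r=3$ and
$$(R_0,R_1,R_2,R_3)=(\Q,K_*,T_*,T_*).$$
We set the Bott class equal to 1 and call half the internal degree the weight. Suppose $J$ contains $k$ of the indices $2,3$. Then the weight $w$ part of $A_J$ is the group of those elements of $M_\Q^{\otimes k}$ which
\begin{itemize}
\item lie in $D^{\otimes k}$ if $0\notin J$, and
\item are homogeneous of weight $w$ if $1\notin J$.
\end{itemize}
Here $D^{\otimes0}=\Z_{(p)}$. For $J=\{2,3\}$ this uses the flatness of $T_*T$ and the purity of $M_w$ in $D$. The other cases follow from the K\"unneth formula. All maps of the diagram are the obvious inclusions.

For $w>0$ the components with indices $01$ and $012$ define maps
\begin{eqnarray*}
H^{1,2w}(C)&\lra&A_{01}/(A_0+A_1)=\Q/\Z_{(p)}\\
H^{2,2w}(C)&\lra&A_{012}/(A_{12}+A_{01}+A_{02})=M_\Q/(D+\Q+(M_w)_\Q).
\end{eqnarray*}
Their targets are the top cohomology groups of the algebras for $r=1$ and $r=2$. The image of $e_1(\alpha)$ is the complex $e$-invariant, and the image of $e_2(\alpha)$ is the $f$-invariant as described in \cite[\S4]{BL}. This fixes our signs. In \cite{BL} and \cite{La11} the target of $f$ is further divided by all forms of weight 0, and our formulas pass to that quotient. For an odd class $\alpha$ a cocycle for $e_1(\alpha)$ has components $e(\alpha)$, $e_M(\alpha)$, $e_M(\alpha)-e(\alpha)$ with indices $01$, $02$, $12$. So $e_M(\alpha)$ is a homogeneous form which is congruent to the constant $e(\alpha)$ modulo $D$.

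\begin{prop}\label{elliptic}
We have $H^s(C)\cong\Ext^s_{T_*T}(T_*,T_*)$ for $s\leq2$, and the second map above is injective.
\end{prop}
\begin{proof}
For $r=2$ or $3$ consider the complex of $T_*T$-comodules $T_*\otimes\cK$, with $\cK$ as in the proof of Proposition \ref{ext}. It is the tensor product of the complexes of flat modules $T_*\to T_*\otimes\Q$, $T_*\to T_*K$ and $T_*\to T_*T$, the last one taken $r-1$ times. The third map is split injective and the second is injective with torsion free cokernel. So the product is exact except at its last term.

The summand for $J$ is acyclic with primitives $A_J$. If $J$ contains 2 or 3 it is an extended comodule. Otherwise its cobar complex is the Amitsur complex of the faithfully flat map $A_J\to A_{J\cup\{2\}}$. Hence $\Ext^s_{T_*T}(T_*,T_*)$ maps bijectively to the cohomology of the algebra for $s<r$ and injectively for $s=r$. These maps are compatible with omitting the index 3.
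\end{proof}

So in degrees at most 2 the algebra $C$ has the same cohomology as the elliptic cobar complex used in \cite{La11}. A class in $H^2(C)$ is determined by its $f$-invariant.

\section{The $f$-invariant of Toda brackets}
We now spell out what a defining system $\theta=(\theta_J)$ in $C$ is. Put
$$\partial_i=\theta_i,\qquad g_{ij}=1+\theta_{ij},\qquad h_{ijk}=\theta_{ijk},\qquad\kappa=\theta_{0123}.$$
The entry $(y,x)$ of $\theta_J$ lies in $A_J$ and has weight $(|x|-|y|+|J|-2)/2$. It is zero if this number is not an integer. So $\partial_i$ and $h_{ijk}$ change the parity of the cells, while $g_{ij}$ and $\kappa$ preserve it. With the Koszul signs the equation $d\theta+\theta^2=0$ becomes
\begin{equation}\label{system}
\begin{aligned}
\partial_i^2&=0\\
\partial_ig_{ij}-g_{ij}\partial_j&=0\\
g_{ij}g_{jk}-g_{ik}+\partial_ih_{ijk}+h_{ijk}\partial_k&=0\\
h_{023}-h_{013}+h_{012}g_{23}-g_{01}h_{123}+\partial_0\kappa-\kappa\partial_3&=0.
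\end{aligned}
\end{equation}
The left hand sides are the components of $d\theta+\theta^2$. They are required to vanish outside the corner. These equations are congruences, because the matrices without the index 0 have integral Fourier expansions and the matrices without the index 1 are homogeneous.

\begin{thm}\label{fthm}
Let $\omega$ be an element of a matric Toda bracket $\langle\alpha_1,\ldots,\alpha_n\rangle$.
\begin{enumerate}
\item Let $p$ be any prime. Then there is a defining system $(\partial_0,\partial_1,g_{01})$ for the degrees and $e$-invariants of the $\alpha_k$ such that
$$e(\omega)=(\partial_0g_{01}-g_{01}\partial_1)^{0n}$$
in all entries of positive odd dimension.
\item Let $p$ be odd. Then there is a defining system \eqref{system} for $\eps\alpha_1,\ldots,\eps\alpha_n$ such that
$$f(\omega)=(g_{01}g_{12}+\partial_0h_{012}+h_{012}\partial_2)^{0n}$$
in all entries of positive even dimension.
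\item If the bracket has a marking then (2) holds at every prime, with $e_s\alpha_k$ in place of $\eps\alpha_k$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem \ref{main} with $r=1$ for (1) and with $r=3\leq2p-3$ for (2). For (3) apply Theorem \ref{marked}. Then read off the components $01$ and $012$ of the value from \eqref{system}, noting that $g_{02}$ has zero corner.
\end{proof}

\begin{remark}
The formula for $f$ only contains forms in one variable. The equations which involve the index 3 restrict the indeterminacy. By Proposition \ref{elliptic}, for the triple brackets of \cite{La11} it is the indeterminacy of the Massey product in the elliptic $E_2$-term. These equations cannot be omitted if an outer entry is a non-zero integer, because the target of $f$ is divisible.
\end{remark}

For odd classes the system collapses to a single congruence. In the following, unipotent means block upper triangular with identity blocks on the diagonal. A matrix of rational modular forms is called homogeneous if its entry $(y,x)$ has weight $(|x|-|y|)/2$.

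\begin{thm}\label{odd}
Let $p$ be any prime and suppose all cells have even dimension. For each $\omega\in\langle\alpha_1,\ldots,\alpha_n\rangle$ there is a unipotent rational matrix $c$, with $c^{k-1,k}$ representing $e(\alpha_k)$, which has the following properties.
\begin{enumerate}
\item There is a unipotent homogeneous matrix $U$ such that $c^{-1}U$ has entries in $D$ outside the corner.
\item For every such $U$ and every choice of the corner of $c$ we have
$$f(\omega)=-(c^{-1}U)^{0n}$$
in all entries of positive dimension.
\end{enumerate}
\end{thm}
\begin{proof}
Use the marking $\ell=0$. Then $\theta$ has entries in $C^1$. Put $c=g_{01}$, $U=g_{02}$ and $\gamma=g_{12}$. By Theorem \ref{fthm}(3) the matrix $c\gamma-U$ is concentrated in the corner, where it represents $f(\omega)$. It is unchanged by multiplication with $c^{-1}$, and $\gamma$ has entries in $D$. This gives (1) and the formula for this $U$.

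Let $U'$ be another choice. The matrix $G=U^{-1}U'=(c^{-1}U)^{-1}(c^{-1}U')$ is homogeneous and has entries in $D$ outside the corner. So the corners of $c^{-1}U'=c^{-1}UG$ and of $c^{-1}U$ differ by the homogeneous matrix $G^{0n}$ and by a matrix over $D$. A change of $c^{0n}$ only adds constants.
\end{proof}

The case $n=2$ is the product formula of von Bodecker \cite{vB}. We close this section by showing that the prime 2 has to be excluded in Theorem \ref{fthm}(2).

\begin{prop}\label{two}
Let $p=2$. The bracket $\langle2,\eta,2\rangle$ consists of $\eta^2$, but $f(\eta^2)$ is not obtained from any defining system for $2,e_1(\eta),2$. More generally, suppose $\eta$ is assigned a class of order at most 2 in a differential graded algebra, and $\eta^2$ a class which is not divisible by 2. Then the latter does not lie in the corresponding Massey product.
\end{prop}
\begin{proof}
The bracket is computed in \cite[Corollary 3.7]{To}. In a differential graded algebra the same cochain can be used for both null homotopies in $\langle2,a,2\rangle$. So this product contains zero and consists of the multiples of 2. By Proposition \ref{elliptic} it remains to see that $\eta^2$ is not divisible by 2 in $\Ext^{2,4}_{T_*T}(T_*,T_*)$.

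The inversion of the formal group acts on $M_w$ by $(-1)^w$. It gives a ring map from $\Ext_{T_*T}(T_*,T_*)$ to $H^*(\Z/2;M)$. This map sends $\eta$, the class of $(\eta_R(v_1)-v_1)/2$, to $v_1\in H^1(\Z/2;M_1)=M_1/2$. So it sends $\eta^2$ to the non-zero element $v_1^2$ of $H^2(\Z/2;M_2)=M_2/2$.
\end{proof}

\section{Examples}
We first recover two known formulas. Let $k$ be a non-zero integer and consider $\langle\alpha,k,\beta\rangle$ with $\beta$ of odd dimension. If $\alpha$ has odd dimension then the second equation of \eqref{system} gives $\partial_1^{02}=-ke(\alpha)$ and $\partial_1^{13}=ke(\beta)$, while $\partial_0^{02}=\partial_0^{13}=0$ for reasons of weight. So Theorem \ref{fthm}(1) is Adams' formula
$$e\langle\alpha,k,\beta\rangle=-ke(\alpha)e(\beta).$$
If $\alpha$ has positive even dimension we use the marking $(0,1,0,0)$. The form $F=h_{012}^{01}$ represents $f(\alpha)$, and the equations give
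$$\partial_2^{13}=ke_M(\beta),\qquad kF=g_{02}^{02}-g_{01}^{02}-g_{12}^{02}.$$
Thus $F'=-g_{12}^{02}/k$ is a representative of $f(\alpha)$ with $kF'\in D$, and
$$f\langle\alpha,k,\beta\rangle=g_{01}^{02}(e_M(\beta)-e(\beta))+kFe_M(\beta)=kF'e(\beta)$$
in the target of $f$. This is \cite[Theorem 6.1]{La11}.

Next let $p$ be odd. We use the Hazewinkel generators, which satisfy $v_1=1$ and $v_2=0$ in $K$-theory, and from now on write $v_1,v_2$ for their images in $M$. The formulas $\eta_R(v_1)=v_1+pt_1$ and $\eta_R(v_2)\equiv v_2+v_1t_1^p-v_1^pt_1$ mod $p$ of \cite[\S4.3]{Ra} show that
\begin{equation}\label{AS}
z=\frac{v_1-1}{p}\in D,\qquad z^p-z\equiv v_2 \mod pD
\end{equation}
(compare \cite{HN}).

\begin{thm}\label{short}
Let $p$ be odd and let $\alpha_1,\ldots,\alpha_n$ be classes of positive odd dimension with $n\leq p$. Let $\omega\in\langle\alpha_1,\ldots,\alpha_n\rangle$. If $n=p$ and all $\alpha_k$ have dimension $2p-3$ then
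$$f(\omega)=p^{p-1}e(\alpha_1)\cdots e(\alpha_p)\,z^p.$$
In all other cases $f(\omega)=0$, so that $\omega$ has filtration greater than 2.
\end{thm}
\begin{proof}
Let $x_0,\ldots,x_n$ be the cells and take $c$ and $U$ from Theorem \ref{odd}. We may assume that $q$ divides $|x_n|-|x_0|$, since otherwise $e_2(\omega)=0$. By the remark at the end of Section \ref{brackets} we may also assume that $c_{ij}$ and $U_{ij}$ vanish unless $q$ divides $|x_j|-|x_i|$. Delete the cells which are not congruent to $x_0$ modulo $q$. This does not change the corner of $c^{-1}U$, and it can only lower $n$. So we have $|x_n|-|x_j|=qa_j$ with integers $a_0>\cdots>a_n=0$. Put
$$\Phi(t)=c^{-1}\diag(t^{a_j})\,c,\qquad L=p\,c^{-1}\diag(a_j)\,c.$$
Then $L_{k-1,k}=p(a_{k-1}-a_k)c_{k-1,k}$, and for an indeterminate $y$ we have
\begin{equation}\label{binomial}
\Phi(1+py)=\sum_{m\geq0}\frac{y^m}{m!}\,L(L-p)\cdots(L-(m-1)p).
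\end{equation}
We choose the corner of $c$ so that $L_{0n}=0$.

Multiplication by $(1+p)^w$ on forms of weight $w$ is an Adams operation on $K_0T$, so it preserves $D$. With $t_0=(1+p)^{p-1}$ it takes $\gamma=c^{-1}U$ to $\Phi(t_0)\gamma\diag(t_0^{-a_j})$. Hence the rational matrix $\Phi(t_0)$ is $p$-integral outside the corner.

We claim that $L$ is $p$-integral, and treat $L_{ij}$ by induction on $j-i\leq n-1\leq p-1$. Expand the entry $(i,j)$ of \eqref{binomial}. The terms which contain $L_{ij}$ add up to
$$L_{ij}\,\frac{t^{a_i}-t^{a_j}}{p(a_i-a_j)},\qquad t=1+py,$$
and the fraction is a $p$-adic unit at $t=t_0$. Each other monomial in the $m$-th product has integral factors. At most $j-i$ of them lie off the diagonal and the rest are divisible by $p$. Since the $p$-adic valuation of $m!$ is at most $\max(0,m-p+1)$, these terms are integral. The claim follows.

The same estimate now shows that the entry $(i,j)$ of $\Phi(1+py)$ lies in $\Z_{(p)}[y]$ whenever $j-i<p$. It is divisible by $(1+py)^{a_j}$, and by Gauss' lemma the quotient is again integral. Consider the homogeneous matrix
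$$U'=(c_{ij}v_1^{a_i-a_j}),\qquad c^{-1}U'=\Phi(1+pz)\diag(v_1^{-a_j}).$$
It satisfies condition (1) of Theorem \ref{odd}, so $f(\omega)=-\Phi(1+pz)_{0n}$. For $n<p$ this lies in $D$.

Let $n=p$, so that no cell has been deleted. For $m>p$ the valuation of $m!$ is at most $m-p$. So the only term in the corner of \eqref{binomial} which may fail to be integral has $m=p$ and $p$ factors off the diagonal. Since $1/p!\equiv-1/p$ modulo $\Z_{(p)}$ we obtain
$$f(\omega)=\frac{z^p}{p}\prod_{k=1}^pL_{k-1,k}.$$
If $a_0=p$ then all $\alpha_k$ have dimension $2p-3$ and this is the stated formula. If $a_0>p$ then \eqref{AS} gives
$$\frac{z^p}{p}\equiv\frac{z+v_2}{p}\equiv\frac{v_1^{a_0}-1}{a_0p^2}+\frac{v_2v_1^{a_0-p-1}}{p}\mod D.$$
This is the sum of a constant and a form of weight $a_0(p-1)$, so $f(\omega)=0$. The statement about the filtration follows from Proposition \ref{ext} with $r=2$.
\end{proof}

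The exceptional case contains Toda's $p$-fold bracket for $\beta_1$, in which all entries are the generator of $\pi^S_{2p-3}$. In particular, the triple brackets of odd classes in \cite[Theorem 6.4]{La11} have trivial $f$-invariant at all odd primes, except for $p=3$ in dimension 10.

\end{document}
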